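\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{remark}[defi]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\car}{\mathrm{char}\,}

\title{Weierstrass semigroups and the characteristic of the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a numerical semigroup and $k$ an algebraically closed field.
Hurwitz's problem asks whether $H$ is the semigroup of pole orders at a
point of a smooth curve over $k$. We prove that the answer depends on the
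characteristic of $k$, and we determine all the ways in which it can do
so. The sets of characteristics in which a semigroup occurs are exactly
the finite sets of primes and their complements.

In particular, for each prime $p$ there is a semigroup which occurs in
characteristic $p$ and in no other. It can be chosen symmetric and of genus
$p^{O(1/\log\log p)}$, so the phenomenon persists when $p$ is much larger
than the genus. The proof extends the double cover method of St\"ohr and
Torres \cite{To} from curves to curves equipped with line bundles.
\end{abstract}

\section{Introduction}

The pole orders of the functions which are regular outside a point $P$ of a
smooth projective curve form a numerical semigroup $H(P)$. Hurwitz \cite{Hu}
asked which semigroups arise in this way. Buchweitz \cite{Bu} found one
which does not, and St\"ohr and Torres \cite{To} found symmetric ones. In
the other direction there are existence theorems based on deformations of
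monomial curves \cite{Pi} and on limit linear series (\cite{EH}, \cite{Pf}).

The problem makes sense over every algebraically closed field, and
Buchweitz's obstruction is valid over all of them. It has been known since
F.~K.~Schmidt \cite{Sc} that in characteristic $p\leq 2g-2$ the general
point of a curve of genus $g$ can have an unexpected semigroup. This does
not decide whether the \emph{list} of Weierstrass semigroups changes with
the characteristic, since such a semigroup may well occur at a special
point of a complex curve. We know of no earlier example of a semigroup
which occurs in one characteristic and not in another. The purpose of this
paper is to produce such examples and to describe all possible behaviours.

Our examples are collected in the following theorem. The brackets indicate
where each part is proved.

\begin{theorem}\label{t1}
There is an absolute constant $c$ such that the following holds. Below, $k$
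runs over all algebraically closed fields.

a) {\rm [Proposition \ref{main}]} For every integer $N\geq 3$ there are
symmetric numerical semigroups $H_N^+$ and $H_N^-$, of genus at most
$\exp(c\log N/\log\log N)$, such that $H_N^+$ is Weierstrass over $k$ iff
$N=0$ in $k$, and $H_N^-$ is Weierstrass over $k$ iff $N\neq 0$ in $k$.

b) {\rm [Corollary \ref{large}]} For every prime $p$ there is a pointed
curve in characteristic $p$ whose Weierstrass semigroup occurs in no other
characteristic. Given $A>0$, its genus $g$ can be taken to satisfy $g^A<p$
as soon as $p$ is large enough.

c) {\rm [Proposition \ref{example}]} There is an explicit semigroup of
multiplicity $64$ and genus $88889$ which is Weierstrass over $k$ iff
$\car k\neq 2$.
\end{theorem}

To state the classification, let $\Pi(H)$ be the set of characteristics of
the algebraically closed fields over which $H$ is Weierstrass. It is a
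subset of $\{0,2,3,5,\dots\}$. We compare three classes of such subsets:
\begin{align*}
C_1&:=\{\Pi(H)\ |\ H \mbox{ a numerical semigroup}\},\\
C_2&:=\{\Pi(H)\ |\ H \mbox{ a symmetric numerical semigroup}\},\\
C_3&:=\{\Pi\ |\ \Pi \mbox{ is finite and } 0\notin\Pi,
 \mbox{ or } \Pi \mbox{ is cofinite and } 0\in\Pi\}.
\end{align*}

\begin{theorem}\label{t2}
One has $C_1=C_2=C_3$.
\end{theorem}

This is the analogue for semigroups of the description of the
characteristic sets of matroids, begun by Rado \cite{Ra} and completed by
Kahn \cite{Ka}.

The proof has three steps. In section \ref{double} we show that the
semigroup of a suitable double cover records the semigroup of the base
together with the pole orders of one line bundle. A tower of such covers
records any finite number of line bundles. In \ref{partial} and
\ref{config} we use line bundles to record collinearities among points of
a plane curve, and in \ref{arith} we use collinearities to compute the
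integer $N$. The last step is von Staudt's classical construction. The idea
of transferring incidence configurations to other moduli problems by means
of covers comes from Vakil \cite{Va}, who builds on Mn\"ev \cite{Mn}.

\section{Notations}\label{notations}

\begin{itemize}

\item $k$ is an algebraically closed field of arbitrary characteristic, and
$\N=\{0,1,2,\dots\}$. For $I\subset\Z$ we write $uI+v=\{un+v\ |\ n\in I\}$.

\item A \emph{$g$-set} is a subset of $\N$ whose complement in $\N$ has
exactly $g$ elements, all of them less than $2g$. A \emph{numerical
semigroup} of genus $g$ is a submonoid of $\N$ whose complement has $g$
elements; it is a $g$-set. Its \emph{multiplicity} is its least positive
element. It is \emph{symmetric} if for each $n\in\Z$ it contains exactly one
of $n$ and $2g-1-n$.

\item A \emph{pointed curve} $(C,P)$ is a smooth projective connected curve
over $k$ with a point $P\in C(k)$.

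\item For $L\in\Pic^0(C)$, let $I(L)$ be the set of pole orders at $P$ of
the non-zero sections of $L$ over $C-P$. Thus
$$h^0(L(nP))=\#(I(L)\cap[0,n])\qquad (n\in\Z).$$
By Riemann--Roch, $I(L)$ is a $g$-set, where $g$ is the genus of $C$. One
has $0\in I(L)$ iff $L$ is trivial.

\item $H(P):=I(\OO_C)$. A set $H$ is \emph{Weierstrass over $k$} if
$H=H(P)$ for some pointed curve over $k$.

\item For a family $(L_i)_{i\in R}$ of line bundles and $S\subset R$, we put
$L_S=\bigotimes_{i\in S}L_i$. In particular $L_\emptyset=\OO_C$.

\end{itemize}

\section{Review and extension of the double cover\\ method}\label{double}

Torres \cite{To} proves that if $H(P')$ has $g$ even gaps and genus at least
$6g+4$, then the curve is a double cover of a curve of genus $g$, ramified
at $P'$. St\"ohr's symmetric examples, which appear in the same paper, are
obtained by applying this to Buchweitz's semigroup. We need a converse, and
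a version which also descends line bundles. We give full proofs, valid in
every characteristic.

In this section $g\geq 1$ and $m:=8g$. For two $g$-sets $I,J$ we put
$$I*J:=2I\ \cup\ (2J+2m-1).$$
The complement of $I*J$ in $\N$ has $g$ even elements and $g+m-1$ odd ones,
all at most $4g+2m-3$. Hence $I*J$ is a $g'$-set, with
$$g'=2g+m-1=10g-1.$$

\begin{lemma}\label{up}
Let $(C,P)$ have genus $g$ and let $M\in\Pic^0(C)$. There are a pointed curve
$(C',P')$ and a morphism $\pi:C'\to C$ of degree $2$ such that
$$I(\pi^*L)=I(L)*I(L\otimes M)\qquad\mbox{for all } L\in\Pic^0(C).$$
\end{lemma}

\begin{proof}
Let $E=M^{-1}(mP)$. Both $E$ and $E(-P)$ are very ample. So there are
sections $a,b$ of $E$ with simple zeroes and no common zero, such that
$a(P)=0$. Let $C'$ be the curve in the total space of $E$ given by
$$y^2=ab\quad(\car k\neq 2),\qquad y^2+ay=ab\quad(\car k=2).$$
In both cases $C'$ is smooth. It has a single point $P'$ above $P$, so it is
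connected, and $y$ has a simple zero at $P'$.

We have $\pi_*\OO_{C'}=\OO_C\oplus E^{-1}y$. A section of $\pi^*L$ over
$C'-P'$ is therefore uniquely of the form $s_0+s_1y$, where $s_0$ and $s_1$
are sections over $C-P$ of $L$ and of $L\otimes E^{-1}=(L\otimes M)(-mP)$.
Let $n_0$ and $n_1$ be their pole orders as sections of $L$ and $L\otimes M$.
Then $s_0$ and $s_1y$ have pole orders $2n_0$ and $2(n_1+m)-1$ at $P'$. These
have different parities, so no cancellation occurs, and the formula follows.
\end{proof}

\begin{lemma}\label{down}
Let $I_0,J_0$ be $g$-sets and $(C',P')$ a pointed curve with
$H(P')=I_0*J_0$.

i) There are a pointed curve $(C,P)$ with $H(P)=I_0$ and a morphism
$\pi:C'\to C$ of degree $2$ with $\pi^*P=2P'$.

ii) There is $M\in\Pic^0(C)$ with $\pi_*\OO_{C'}\simeq\OO_C\oplus M(-mP)$.

iii) If $L'\in\Pic^0(C')$ and $I(L')=I*J$ for some $g$-sets $I,J$, then
$L'\simeq\pi^*L$ for some $L\in\Pic^0(C)$.

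iv) If $L\in\Pic^0(C)$ and $I(\pi^*L)=I*J$ for some $g$-sets $I,J$, then
$I(L)=I$ and $I(L\otimes M)=J$.
\end{lemma}

\begin{proof}
i) The set $I_0=\{n\ |\ 2n\in H(P')\}$ is a semigroup which contains every
$n\geq 2g$. Choose $x\in\OO(C'-P')$ with pole order $4g$. For each class
$i\in\Z/2g\Z$ let $n_i\leq 4g-1$ be the least element of $I_0$ in this class.
Choose $e_i\in\OO(C'-P')$ with pole order $2n_i$, taking $e_0=1$, and put
$A=\sum_i k[x]e_i$.

The functions $x^je_i$ have distinct pole orders, and these exhaust $2I_0$.
Hence $A$ is free of rank $2g$ over $k[x]$. The elements of $H(P')$ below
$2m-1=16g-1$ all lie in $2I_0$. By induction on the pole order, $A$ thus
contains every function in $\OO(C'-P')$ of pole order less than $16g-1$. In
particular it contains the products $e_ie_j$, so $A$ is a ring.

The fraction field of $A$ has degree $2g$ over $k(x)$, while $k(C')$ has
degree $4g$. This gives a morphism $\pi:C'\to C$ of degree $2$. As $P'$ is
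the only pole of $x$, it is the only point above $P:=\pi(P')$, so
$\pi^*P=2P'$. From $A\subset\OO(C-P)$ we get $I_0\subset H(P)$, and from
$2H(P)\subset H(P')$ we get the opposite inclusion.

ii) The curves $C$ and $C'$ have genus $g$ and $g'$. The line bundle
$\pi_*\OO_{C'}/\OO_C$ has Euler characteristic $(1-g')-(1-g)=1-g-m$, hence
degree $-m$. Write it as $M(-mP)$. The extension splits because
$H^1(C,M^{-1}(mP))=0$.

iii) The bundle $V=\pi_*L'$ has rank $2$ and Euler characteristic $1-g'$,
hence degree $-m$. For $n<m$ we have
$$h^0(V(nP))=h^0(L'(2nP'))=\#(I\cap[0,n]).$$
This is positive for $n=g$. So $V$ has a saturated line subbundle $L$ with
$\deg L\geq -g$, and then $\deg V/L\leq -7g$. It follows that
$$h^0(L(3gP))=h^0(V(3gP))=2g+1.$$
Since $\deg L(3gP)\geq 2g$, Riemann--Roch gives $\deg L=0$. The inclusion
$L\subset\pi_*L'$ corresponds to a non-zero map $\pi^*L\to L'$. Both bundles
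have degree $0$, so this map is an isomorphism.

iv) By ii) and the projection formula, for every $n$,
$$h^0(L(nP))+h^0\big((L\otimes M)((n-m)P)\big)
=\#(I\cap[0,n])+\#(J\cap[0,n-m]).$$
For $n<m$ the second term on each side vanishes. So the $g$-sets $I(L)$ and
$I$ agree below $m>2g$, and they are equal. The first terms now cancel for
all $n$, which gives $I(L\otimes M)=J$.
\end{proof}

These two lemmas allow us to trade a line bundle for a double cover.

\begin{defi}\rm
A \emph{type} of genus $g$ on a finite set $R$ is a family
$(I_S)_{S\subset R}$ of $g$-sets. It is \emph{realizable over $k$} if there
are a pointed curve $(C,P)$ over $k$ and bundles $L_i\in\Pic^0(C)$, $i\in R$,
with $I(L_S)=I_S$ for all $S\subset R$.
\end{defi}

\begin{proposition}\label{step}
Let $(I_S)$ be a type of genus $g\geq 1$ on $R$ and let $r\in R$. The sets
$$I'_S:=I_S*I_{S\cup\{r\}},\qquad S\subset R-\{r\},$$
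form a type of genus $10g-1$ on $R-\{r\}$. It is realizable over $k$ iff
$(I_S)$ is.
\end{proposition}

\begin{proof}
Given a realization $(C,P,(L_i))$ of $(I_S)$, apply Lemma \ref{up} with
$M=L_r$. The bundles $\pi^*L_i$, $i\neq r$, realize $(I'_S)$.

Conversely, let $(C',P',(L'_i))$ realize $(I'_S)$. Then
$H(P')=I_\emptyset*I_{\{r\}}$, and Lemma \ref{down} i), ii) provide $\pi$ and
$M$. By iii) we can write $L'_i=\pi^*L_i$ for $i\neq r$. Put $L_r=M$. For
$S\subset R-\{r\}$ we have $L'_S=\pi^*L_S$, so iv) gives $I(L_S)=I_S$ and
$I(L_{S\cup\{r\}})=I_{S\cup\{r\}}$.
\end{proof}

\begin{corollary}\label{tower}
Let $(I_S)$ be a type of genus $g\geq1$ on $\{1,\dots,r\}$. Put $g_0=g$,
$g_{j+1}=10g_j-1$ and $w_i=2^{i-1}(16g_{r-i}-1)$. Then
$$H:=\bigcup_{S\subset\{1,\dots,r\}}\Big(2^rI_S+\sum_{i\in S}w_i\Big)$$
is a $g_r$-set, with $g_r\leq 10^rg$. It is Weierstrass over $k$ iff the type
is realizable over $k$. In particular $H$ is a numerical semigroup if the
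type is realizable over some field.
\end{corollary}

\begin{proof}
Apply Proposition \ref{step} to the indices $r,r-1,\dots,1$ in turn. Removing
the index $i$ introduces a shift by $16g_{r-i}-1$, which is doubled at each
of the remaining $i-1$ steps. The result is the type on the empty set whose
only member is $H$.
\end{proof}

The next statement is St\"ohr's construction, together with its converse.

\begin{corollary}\label{symm}
For every numerical semigroup $H$ of genus $g\geq 1$ there is a symmetric
numerical semigroup $H'$ of genus $10g-1$ which is Weierstrass over exactly
the same fields.
\end{corollary}

\begin{proof}
Let $H^\vee=\{n\in\Z\ |\ 2g-1-n\notin H\}$ and $H'=H*H^\vee$. The set
$H^\vee$ is a $g$-set and $H+H^\vee\subset H^\vee$. The sum of two odd
elements of $H'$ is even and larger than $4g$. Hence $H'$ is a semigroup. It
is symmetric because $2g'-1-2n=2(2g-1-n)+2m-1$ lies in $H'$ iff $n\notin H$.

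If $H=H(P)$, Riemann--Roch gives $I(\omega_C(-(2g-2)P))=H^\vee$. So the type
$(H,H^\vee)$ on a set with one element is realizable over $k$ iff $H$ is
Weierstrass over $k$. We conclude by Proposition \ref{step}.
\end{proof}

\section{Partial types - Configurations -\\ Characteristic sets}

\subsection{Partial types}\label{partial}

A type prescribes $I(L_S)$ for every $S$. This is more than we can control
in all characteristics at once, since a large set of points may become
special modulo some prime. We therefore modify the bundles so that only a
chosen list of products remains special.

\begin{defi}\rm
A \emph{partial type} of genus $g\geq1$ consists of a finite set $\Sigma$, a
family $\Delta$ of subsets of $\Sigma$ which contains $\emptyset$ and is
closed under taking subsets, and a $g$-set $J_\sigma$ for each
$\sigma\in\Delta$. It is \emph{realizable over $k$} if there are a pointed
curve $(C,P)$ over $k$ and bundles $M_s\in\Pic^0(C)$, $s\in\Sigma$, with
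$I(M_\sigma)=J_\sigma$ for all $\sigma\in\Delta$.
\end{defi}

\begin{proposition}\label{complete}
For each partial type of genus $g$ there is a type of genus $g$, on a set
with $2\#\Sigma+\#\Delta$ elements, which is realizable over exactly the same
fields.
\end{proposition}

\begin{proof}
Let $\Delta^+=\Delta-\{\emptyset\}$ and
$$R=\{\star\}\ \sqcup\ (\Sigma\times\{0,1\})\ \sqcup\ \Delta^+.$$
For $\sigma\subset\tau$ with $\tau\in\Delta^+$, put
$$S(\tau,\sigma)=\{\star,\tau\}\cup(\sigma\times\{1\})
\cup((\tau-\sigma)\times\{0\})\subset R.$$
Define $I_\emptyset=J_\emptyset$ and $I_{S(\tau,\sigma)}=J_\sigma$. For all
other $S\subset R$ define $I_S=\N+g$.

Let $(C,P,(M_s))$ realize the partial type. For $Z$ and $A_s$ in $\Pic^0(C)$,
put
$$L_\star=Z^{-1},\quad L_{(s,0)}=A_s,\quad L_{(s,1)}=A_s\otimes M_s,\quad
L_\tau=Z\otimes\bigotimes_{s\in\tau}A_s^{-1}.$$
The exponent of $Z$ in $L_S$ vanishes only if $S$ contains no element of
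$\{\star\}\cup\Delta^+$, or contains $\star$ and exactly one
$\tau\in\Delta^+$. Looking next at the exponents of the $A_s$, we see that
all exponents vanish iff $S=\emptyset$ or $S=S(\tau,\sigma)$. In the latter
case $L_S=M_\sigma$.

For any other $S$, the map $(Z,(A_s))\mapsto L_S$ is a surjective morphism
from an irreducible variety onto $\Pic^0(C)$. The bundles $L$ with
$h^0(L((g-1)P))=0$ form a dense open subset of $\Pic^0(C)$, and they satisfy
$I(L)=\N+g$. A general choice of $Z$ and the $A_s$ therefore realizes
$(I_S)$.

Conversely, let $(C,P,(L_i))$ realize $(I_S)$, and put
$M_s=L_{(s,1)}\otimes L_{(s,0)}^{-1}$. Then $J_\emptyset=H(P)$ contains $0$,
so $L_{S(\tau,\emptyset)}$ is trivial for each $\tau\in\Delta^+$. Hence
$M_\tau\simeq L_{S(\tau,\tau)}$ and $I(M_\tau)=J_\tau$.
\end{proof}

\subsection{Plane configurations}\label{config}

\begin{defi}\rm
A \emph{configuration} is a non-empty finite set $\mathcal P$ covered by
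subsets with three elements, called \emph{triples}, each of which is marked
either \emph{collinear} or \emph{non-collinear}. A \emph{realization} over
$k$ is a map $\mathcal P\to\PP^2(k)$ which is injective on each triple, and
which sends a triple into a line iff it is marked collinear.
\end{defi}

No condition is imposed on subsets which are not triples. In particular a
realization need not be injective.

\begin{lemma}\label{curve}
Let $Q_1,\dots,Q_\nu\in k^2$ have distinct $x$-coordinates, and let
$a\geq\max(\nu+1,2)$. There is a smooth affine curve $y^a-y=F(x)$, with
$\deg F=a+1$, through all the $Q_i$. Its smooth completion has one point $P$
at infinity, where $x$ and $y$ have pole orders $a$ and $a+1$, and
$H(P)=a\N+(a+1)\N$.
\end{lemma}

\begin{proof}
The derivative of $y^a-y$ is not zero, so this polynomial has a finite set
$\Gamma$ of critical values. The curve is smooth if $F-\gamma$ has simple
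roots for all $\gamma\in\Gamma$.

Write $Q_i=(x_i,y_i)$ and $D=\prod_i(x-x_i)$. Choose $F_0$ of degree less
than $\nu$ with $F_0(x_i)=y_i^a-y_i$, and put
$$F=F_0+D\cdot(x^{a+1-\nu}+\lambda x+\mu).$$
Fix $\lambda$ such that, for each $\gamma\in\Gamma$, the rational function
$$\varphi_\gamma=(F_0-\gamma)/D+x^{a+1-\nu}+\lambda x$$
has non-zero derivative. A multiple root of $F-\gamma$ other than the $x_i$
exists only if $-\mu$ is a critical value of $\varphi_\gamma$. Moreover
$F'(x_i)=0$ for only one value of $\mu$. So all but finitely many $\mu$ give
a smooth curve.

As $a$ and $a+1$ are coprime, there is a single place at infinity, and the
pole orders of $x$ and $y$ are as stated. The monomials $x^iy^j$ with $j<a$
form a basis of the coordinate ring and have distinct pole orders. This
determines $H(P)$.
\end{proof}

\begin{proposition}\label{encode}
For each configuration with $t$ triples there is a type of genus at most
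$10^t$, on a set with at most $32t$ elements, which is realizable over
exactly the same fields.
\end{proposition}

\begin{proof}
Put $a=\#\mathcal P+1$, so that $4\leq a\leq 3t+1$. The semigroup
$$H_0=a\N+(a+1)\N=\{0,\ a,\ a+1,\ 2a,\ \dots\}$$
is symmetric of genus $g=a(a-1)/2\leq 10^t$.

Let $\Sigma$ be the union of $\mathcal P$ and of a disjoint copy
$\{\bar\imath\ |\ i\in\mathcal P\}$. The members $\sigma$ of $\Delta$, and the
$g$-sets $J_\sigma$, are listed below. Here $i,j,l$ are the elements of any
triple, in any order.
$$
\begin{array}{l|l}
\sigma & J_\sigma\\ \hline
\emptyset \mbox{ and } \{i,\bar\imath\} & H_0\\
\{i\} & (H_0\setminus\{0\})-1\\
\{i,j\} & (H_0\setminus\{0,a\})-2\\
\{i,j,l\} \mbox{ collinear} & (H_0\setminus\{0,a,2a\})-3\\
\{i,j,l\} \mbox{ non-collinear} & (H_0\setminus\{0,a,a+1\})-3\\
\{\bar\imath\} & (H_0\cup\{2g-1\})+1\\
\{i,\bar\jmath\} & (H_0\setminus\{0\})\cup\{2g-1\}
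\end{array}
$$
We have $\#\Sigma\leq 6t$ and $\#\Delta\leq 1+19t$. By Proposition
\ref{complete}, it suffices to show that this partial type is realizable over
$k$ iff the configuration is.

Suppose the configuration is realized by points $Q_i$, $i\in\mathcal P$.
Choose coordinates such that all the $Q_i$ lie in the affine plane, and
distinct points have distinct $x$-coordinates. Let $(C,P)$ be a curve through
them as in Lemma \ref{curve}. Put
$$M_i=\OO_C(P-Q_i),\qquad M_{\bar\imath}=\OO_C(Q_i-P).$$
The first line of the table is clear.

Let $\sigma$ be a subset of a triple, with $s$ elements. The sections of
$M_\sigma(nP)$ are the functions in $H^0(\OO_C((n+s)P))$ which vanish at the
$Q_i$, $i\in\sigma$. So $I(M_\sigma)+s$ is obtained from $H_0$ by deleting the
pole orders at which the rank of the evaluation at these points increases.
The first four basis functions are $1,x,y,x^2$. For one point the rank
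increases at $1$, and for two points at $1,x$. For three points it increases
at $1,x,y$ if they are not collinear. If they are collinear it increases at
$1,x,x^2$, by the Vandermonde determinant. This gives the next four lines.

As $H_0$ is symmetric, $(2g-2)P$ is a canonical divisor. For
$0\leq n\leq 2g-2$, the constant function is a section of
$\OO_C((2g-2-n)P)$ which does not vanish at $Q_i$. Riemann--Roch then gives
$h^0(nP+Q_i)=h^0(nP)$. For $n\geq 2g-1$ it gives $h^0(nP+Q_i)=h^0(nP)+1$. We
also have $h^0(Q_i-P)=0$, and
$$h^0(nP+Q_j-Q_i)=h^0(nP+Q_j)-1\qquad(n\geq 0),$$
since $Q_i\neq Q_j$ and the constant function does not vanish at $Q_i$. This
gives the last two lines.

Conversely, let $(C,P,(M_s))$ realize the partial type. Then $H(P)=H_0$.
Choose $x,y\in\OO(C-P)$ with pole orders $a$ and $a+1$, so that $1,x,y$ is a
basis of $H^0(\OO_C((a+1)P))$. The set $J_{\{\bar\imath\}}$ contains $1$ and
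not $0$. Hence $M_{\bar\imath}\simeq\OO_C(Q_i-P)$ for a point $Q_i\neq P$.
Since $0\in J_{\{i,\bar\imath\}}$, we get $M_i\simeq\OO_C(P-Q_i)$.

Let $\{i,j,l\}$ be a triple. As $0\notin J_{\{i,\bar\jmath\}}$, the points
$Q_i$ and $Q_j$ are distinct. The table gives $h^0(aP-Q_i-Q_j)=0$, so
$x(Q_i)\neq x(Q_j)$. It also shows that $h^0((a+1)P-Q_i-Q_j-Q_l)$ equals $1$
if the triple is marked collinear, and $0$ otherwise. Therefore
$i\mapsto(x(Q_i),y(Q_i))$ realizes the configuration.
\end{proof}

\subsection{Computing an integer}\label{arith}

By a \emph{system} we mean a finite list of conditions on unknowns
$v_0,\dots,v_n$. It consists of $v_0=0$, $v_1=1$, and of conditions of three
kinds:
$$(1)\ \ v_i+v_j=v_l,\qquad (2)\ \ v_iv_j=v_l \mbox{ and } v_j\neq 0,\qquad
(3)\ \ v_i\neq 0.$$
Its \emph{size} is the number of unknowns plus the number of conditions.

The following is a form of von Staudt's construction. It is arranged so that
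the points of a triple stay distinct whatever values the unknowns take.

\begin{lemma}\label{staudt}
Consider a system of size $s$ which is solvable over some field. There is a
configuration with $O(s)$ triples which is realizable over $k$ iff the system
is solvable in $k$.
\end{lemma}

\begin{proof}
The points are $O,A_*,B_*,D_*$, three points $A_i,B_i,D_i$ for each unknown,
and one point $Z$ for each condition of kind (2). We mark as non-collinear
$$\{O,A_*,B_*\},\quad\{O,A_*,D_*\},\quad\{O,B_*,D_*\},\quad\{A_1,D_0,B_0\}.$$
For each $i$ we mark as collinear
$$\{O,A_*,A_i\},\ \ \{O,B_*,B_i\},\ \ \{O,D_*,D_i\},\ \
\{A_i,D_0,B_i\},\ \ \{A_0,D_i,B_i\}.$$
The conditions contribute the following triples.
\begin{itemize}
\item[(1)] $\{A_i,D_j,B_l\}$ is collinear.
\item[(2)] $\{Z,A_0,D_0\}$, $\{Z,A_1,D_j\}$, $\{Z,A_i,D_l\}$ are collinear,
and $\{O,A_*,Z\}$, $\{O,D_*,Z\}$ are non-collinear.
\item[(3)] $\{A_i,D_0,B_0\}$ is non-collinear.
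\end{itemize}

In $\PP^2$ with coordinates $(x:y:z)$, put
$$A(u)=(u:0:1),\quad B(u)=(u:1:1),\quad D(u)=(u:1:0),\quad Z(u)=(0:-1:u).$$
Computing two determinants, we find that $A(\alpha),D(\delta),B(\beta)$ are
collinear iff $\alpha+\delta=\beta$, and that $Z(u),A(\alpha),D(\delta)$ are
collinear iff $u\alpha=\delta$.

Given a solution in $k$, choose $v_*\in k$ different from all the $v_i$. Put
$O=(1:0:0)$, and $A_i=A(v_i)$, $B_i=B(v_i)$, $D_i=D(v_i)$, including $i=*$.
Put $Z=Z(v_j)$ for each condition of kind (2). This satisfies all the marks
and is injective on each triple. Since a solution exists over some field, no
triple has been given both marks, and the configuration is well defined.

Conversely, take a realization over $k$. The lines $OA_*$, $OB_*$, $OD_*$ are
distinct, so we may assume that they are $y=0$, $y=z$ and $z=0$. Then
$A_i=A(\alpha_i)$, $B_i=B(\beta_i)$ and $D_i=D(\delta_i)$ for some
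$\alpha_i,\beta_i,\delta_i\in k$. After a substitution
$x\mapsto x+\mu y+\nu z$ we have $\alpha_0=\delta_0=0$. The triples
$\{A_i,D_0,B_i\}$ and $\{A_0,D_i,B_i\}$ give $\alpha_i=\beta_i=\delta_i$; call
this element $v_i$. The triple $\{A_1,D_0,B_0\}$ gives $v_1\neq 0$, and after
rescaling $x$ we have $v_1=1$.

The conditions of kinds (1) and (3) now hold. For a condition of kind (2),
the point $Z$ lies on $x=0$, and on neither $y=0$ nor $z=0$. So $Z=Z(u)$ with
$u\neq 0$. The two remaining triples give $u=v_j$ and $uv_i=v_l$.
\end{proof}

The economical evaluation of $N$ in the next lemma is the usual expansion in
a large base; compare \cite{Br} and \cite{dM-S}.

\begin{lemma}\label{cost}
For $N\geq 3$ there are two systems of size $O(\log N/\log\log N)$. The first
is solvable in $k$ iff $N=0$ in $k$, and the second iff $N\neq 0$ in $k$.
\end{lemma}

\begin{proof}
Let $b=\lfloor\sqrt{\log N}\rfloor+2$ and write $N=\sum_{i=0}^ec_ib^i$ with
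$0\leq c_i<b$ and $e\leq\log N/\log b$. With $b-1$ conditions of kind (1) we
obtain unknowns equal to $2,3,\dots,b$. We add two non-zero unknowns $u,u'$
with $u+u'=b$. Such elements exist in every $k$, even if $b=0$ in $k$. Then we
impose
$$N_e=c_e,\qquad N_i=N_{i+1}u+N_{i+1}u'+c_i\quad(0\leq i<e).$$
Each of these $e$ steps takes two conditions of kind (2) and two of kind (1).
The system so far has size $O(b+e)=O(\log N/\log\log N)$. It is solvable in
every $k$, and every solution has $N_0=N$. Finally we add $N_0+v_0=v_0$ for
the first system, and $N_0\neq 0$ for the second.
\end{proof}

\subsection{The characteristic sets}

\begin{proposition}\label{main}
For $N\geq 3$ there are symmetric numerical semigroups $H_N^+$ and $H_N^-$,
of genus at most $\exp(c\log N/\log\log N)$, such that $H_N^+$ is Weierstrass
over $k$ iff $N=0$ in $k$, and $H_N^-$ is Weierstrass over $k$ iff $N\neq 0$
in $k$. The constant $c$ is absolute.
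\end{proposition}

\begin{proof}
Take either system of Lemma \ref{cost}. It is solvable over some field. Lemma
\ref{staudt} turns it into a configuration with $t=O(\log N/\log\log N)$
triples. Proposition \ref{encode} turns this into a type, and Corollary
\ref{tower} into a numerical semigroup of genus at most $10^{33t}$. Corollary
\ref{symm} replaces the latter by a symmetric semigroup of genus at most
$10^{34t}$. None of these constructions depends on $k$, and each of them
preserves solvability or realizability over every $k$.
\end{proof}

\begin{corollary}\label{large}
For every prime $p$ there is a symmetric numerical semigroup $H$ with
$\Pi(H)=\{p\}$. Given $A>0$, its genus $g$ can be taken to satisfy $g^A<p$ for
all large $p$.
\end{corollary}

\begin{proof}
Take $H=H_4^+$ if $p=2$, and $H=H_p^+$ if $p>2$. In the second case
$g\leq p^{c/\log\log p}$.
\end{proof}

A pointed curve with this semigroup can be lifted to characteristic $0$, like
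any pointed curve, but its semigroup changes in every lifting. For large $p$
we have $p>2g-2$, so the curve is classical in Schmidt's sense.

We can now prove Theorem \ref{t2}.

\begin{theorem}
One has $C_1=C_2=C_3$. Moreover, whether a numerical semigroup is Weierstrass
over $k$ depends only on $\car k$.
\end{theorem}

\begin{proof}
Clearly $C_2\subset C_1$. We show that $C_1\subset C_3$. Let $H$ have genus
$g$. If $g\leq 1$, then $H$ is Weierstrass over every $k$. If $g\geq 2$, the
Hilbert scheme of tricanonical curves \cite{De-Mu} provides a scheme $T$ of
finite type over $\Z$, with a family of smooth pointed curves of genus $g$ in
which every such curve over an algebraically closed field appears. The
functions $h^0(nP)$, $0\leq n\leq 2g$, are semicontinuous on $T$. So the locus
$T_H$ where $H(P)=H$ is constructible. It has a $k$-point iff its image in
$\mathrm{Spec}\,\Z$ contains the point defined by $\car k$. This proves the
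last assertion. By Chevalley's theorem the image is constructible, which means
that $\Pi(H)\in C_3$.

It remains to show that $C_3\subset C_2$. Let $\Pi$ be a non-empty finite set
of primes, and $N$ the square of their product. Then $\Pi(H_N^+)=\Pi$, and
$\Pi(H_N^-)$ is the complement of $\Pi$. The set of all characteristics is
$\Pi(2\N+3\N)$.

For the empty set we use Buchweitz's semigroup \cite{Bu}, of genus $16$, with
gaps $1,\dots,12,19,21,24,25$. There are $46$ sums of two gaps. On a curve with
this semigroup they would give $46$ independent quadratic differentials, in a
space of dimension $3g-3=45$. So it is not Weierstrass over any field, and
neither is the symmetric semigroup attached to it by Corollary \ref{symm}.
\end{proof}

\subsection{An example}

The semigroups of Proposition \ref{main} are explicit but large. Torsion
points on elliptic curves give a smaller example, which needs only section
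\ref{double}.

Let $u,v$ be a basis of $\F_2^2$ and
$(e_1,\dots,e_5)=(u,\ v,\ u+v,\ u,\ v)$. For $S\subset\{1,\dots,5\}$ put
$$I_S=\{0,2,3,4,\dots\}\ \mbox{ if } \sum_{i\in S}e_i=0,\qquad
I_S=\{1,2,3,4,\dots\}\ \mbox{ otherwise.}$$
This is a type of genus $1$. In Corollary \ref{tower} the successive genera
are $1$, $9$, $89$, $889$, $8889$, $88889$, and
$$(w_1,\dots,w_5)=(142223,\ 28446,\ 5692,\ 1144,\ 240).$$

\begin{proposition}\label{example}
The set $H=\bigcup_S\big(32I_S+\sum_{i\in S}w_i\big)$ is a numerical semigroup
of multiplicity $64$ and genus $88889$. It is Weierstrass over $k$ iff
$\car k\neq 2$.
\end{proposition}

\begin{proof}
A realization of the type is a pointed curve $C$ of genus $1$ with bundles
$L_1,\dots,L_5$ of degree $0$, such that $L_S$ is trivial iff
$\sum_{i\in S}e_i=0$. If $\car k\neq 2$, identify $\F_2^2$ with $\Pic^0(C)[2]$
and take $L_i=e_i$.

Conversely, take a realization. The subsets $\{1,2,3\}$, $\{2,3,4\}$ and
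$\{1,3,5\}$ give $L_4\simeq L_1$ and $L_5\simeq L_2$. The subsets $\{1,4\}$
and $\{2,5\}$ then show that $L_1^{2}$ and $L_2^{2}$ are trivial. As $L_1$,
$L_2$ and $L_1\otimes L_2$ are non-trivial, $\Pic^0(C)$ contains $(\Z/2\Z)^2$.
This is impossible in characteristic $2$.

Corollary \ref{tower} now gives all the assertions except the multiplicity.
The latter is $64$ because $w_i>64$ for all $i$.
\end{proof}

\begin{remark}\rm
We have made no attempt to minimize these numbers. We do not know the least
genus, or the least multiplicity, of a semigroup whose occurrence depends on
the characteristic.
\end{remark}

\end{document}
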